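\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\mm{\mathfrak{m}}
\def\bb{\mathfrak{b}}
\def\uu{\mathfrak{u}}
\def\jj{\mathfrak{j}}
\def\nn{\mathfrak{n}}
\def\sss{\mathfrak{s}}
\def\sll{\mathfrak{sl}}
\def\gl{\mathfrak{gl}}
\def\eps{\epsilon}
\def\La{\Lambda}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}
\def\SL{\mathrm{SL}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theointr}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{Zariski closures for the braid groups of $G\lowercase{(de,e,r)}$ without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} We determine, up to a central extension, the Lie algebra generated by the standard generators of an affine Hecke algebra of type $A$ and rank $r\geq 8$. This describes the Zariski closure of the commutator subgroup of the braid group of $G(de,e,r)$ in its Hecke algebra, unipotent radical included. The cyclotomic parameters are arbitrary, and only finitely many values of $q$ are excluded. For infinite Coxeter groups such as $\widetilde E_8$ or $E_{10}$, we show that the corresponding Lie algebra is as large as possible, up to a finite-dimensional space.

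\section{Introduction}

\subsection{Motivations}

Marin proved in \cite{BR} that the restriction from $G(de,e,r+1)$ to $G(de,e,r)$ has multiplicities at most 2. His purpose was to let the groups $G(e,e,r)$ play, among complex reflection groups, the role that the types ADE play among Coxeter groups. An induction along the tower $G(e,e,r)$ is the heart of the following result, which we state informally.

\begin{fact}[\cite{IH2}]
Let $W\neq H_4$ be an irreducible finite reflection group with a single class of reflections. In the generic Hecke algebra of $W$, the Zariski closure of the braid group is reductive, and its simple factors are as large as two constraints permit. The first one is a duality. The second one is that the action on a reflection representation determines the action on its exterior powers.
\end{fact}

This is extended to pseudo-reflection groups in \cite{IH3}. The Lie algebra of the closure is the \emph{infinitesimal Hecke algebra}, that is the Lie subalgebra of $\C W$ generated by the reflections. It is pointed out in \cite[\S 1.3]{IH2} that the method does not reach special parameters, and roots of unity in particular. For these there are density theorems in type $A$, due to Freedman, Larsen and Wang \cite{FLW} and to Kuperberg \cite{KU}. Images over finite fields are computed in \cite{BMM,ES}.

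These works concern semisimple representations. At special parameters the Hecke algebra has a radical, and the branching rule of $W$ no longer describes its simple modules. We deal with all such parameters together, by working in the affine Hecke algebra itself. We thus have to describe the analogue of the infinitesimal Hecke algebra for an \emph{infinite} Coxeter group. It turns out that Marin's two constraints are again essentially the only ones.

\subsection{Main results}

Let $\Gamma$ be a finite connected simply laced Coxeter graph, $B$ its Artin group with generators $\sigma_s$, and $B'$ the commutator subgroup of $B$. Subgraphs are always induced subgraphs. Throughout the paper, $q\in\C^\times$ is not a root of unity of order $2,3,4,5$ or $6$. The value $q=1$ is allowed. We let $H$ be the quotient of $\C B$ by the relations $(\sigma_s-1)(\sigma_s+q)=0$, and we choose $c$ with $c^2=q/(1+q)^2$. Then $c^2\neq 0,1$. The algebra $H$ is generated by the idempotents $p_s=(1-\sigma_s)/(1+q)$, with relations
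$$p_sp_tp_s-c^2p_s=p_tp_sp_t-c^2p_t \ \text{ if $s,t$ are adjacent},\qquad p_sp_t=p_tp_s\ \text{ otherwise}.$$
Let $\g\subset H$ be the Lie algebra generated by the $p_s$, and $\g'=[\g,\g]$.

The first constraint comes from the linear anti-involution of $H$ defined by $\sigma_s^*=-q\sigma_s^{-1}$, that is $p_s^*=1-p_s$. Letting $K=\{x\in H\mid x^*=-x\}$, we have
$$\g'\subset K\cap[H,H].$$

The second one involves an ideal and a matrix algebra. For a subgraph of type $A_4$, the parabolic subalgebra is semisimple, and its blocks are indexed by the partitions of 5. We let $I$ be the ideal of $H$ generated by the blocks $[3,2]$ and $[2,2,1]$ of all these subalgebras. A module is thus killed by $I$ when its restrictions to them contain only hooks.

Assume that $\Gamma$ is a tree or a cycle, and let $\La=\C$ or $\La=\C[u,u^{-1}]$ accordingly. Put $\gamma_{ss}=1$, $\gamma_{st}=c$ for $s,t$ adjacent, and $\gamma_{st}=0$ otherwise. For a cycle we modify this on one edge, where we put $\gamma_{st}=cu$ and $\gamma_{ts}=cu^{-1}$. Let $R,R'$ be free $\La$-modules with bases $(v_s)$, $(v'_s)$, paired by $\langle v'_s,v_t\rangle=\gamma_{st}$. The pairing may be degenerate. Then $\mm=R\otimes_\La R'$ is an associative algebra with a trace, given by
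$$(v\otimes v')(w\otimes w')=\langle v',w\rangle\, v\otimes w',\qquad \tr(v\otimes v')=\langle v',v\rangle.$$
Let $E_{st}=v_s\otimes v'_t$. The formula $p_s\mapsto E_{ss}$ defines a morphism $\pi:H\to\C1\oplus\mm$, which affords the Burau representation $R$. We let
$$\bb=\{x\in\mm\mid \tr x\in\C\}.$$

\begin{theointr}\label{th1}
For every $\Gamma$, the Lie algebra $\g'$ contains the ideal $\uu=K\cap[H,I]$. Moreover $\uu=[K,K\cap I]$.
\end{theointr}

We call $\Gamma$ \emph{admissible} if it is a cycle with at least 8 vertices, or a tree with at least 4 vertices in which every subgraph of type $A_3$ lies in one of type $A_4$. The trees $\widetilde E_6$, $\widetilde E_7$ and $E_n$ for all $n\geq 6$ are admissible.

\begin{theointr}\label{th2}
If $\Gamma$ is admissible, then $\pi$ induces a surjection $\g/\uu\to\bb$ whose kernel is central. If $\Gamma$ is an admissible tree, then $H/I$ is finite-dimensional and $\g'$ has finite codimension in $K\cap[H,H]$.
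\end{theointr}

Let now $A$ be a finite-dimensional quotient of $H$ by a $*$-stable ideal, and $I_A$ the image of $I$. We consider the algebraic groups $U(A)=\{g\in A\mid gg^*=1\}$ and $U(I_A)=U(A)\cap(1+I_A)$, and the commutator $N=(U(A)^\circ,U(I_A)^\circ)$ of their identity components.

\begin{theointr}\label{th3}
Assume that $q$ is not a root of unity of order $1,2,3,4,5,6$ or $10$. The Zariski closure $G$ of $B'$ in $A^\times$ is connected, its Lie algebra is the image of $\g'$, and
$$N\subset G\subset (U(A)^\circ,U(A)^\circ).$$
If $\Gamma$ is admissible, the Lie algebra of $G/N$ is a quotient of the central extension $\g'/\uu$ of $\{x\in\mm\mid\tr x=0\}$.
\end{theointr}

The assumption that the ideal is $*$-stable is harmless. Taking for $\Gamma$ the cycle with $r$ vertices, we get the closure of the commutator subgroup of the braid group of $G(de,e,r)$ in any of its Hecke algebras with parameter $q$, and in particular in the Ariki--Koike algebras. Both points are explained in section 3.

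The description has the following limits. We do not compute the central kernel in theorem \ref{th2}. For $G(de,e,r)$ with $5\leq r\leq 7$ we obtain the subgroup $N$ but not the quotient $G/N$. We prove nothing about the faithfulness of these representations.

\subsection{Matrix units and root spaces}

No induction on the rank is needed. A single block of the Hecke algebra of type $A_4$ provides a copy of $\sll_5$ inside $\g$, and we show that it forces all the root spaces of $K$ to lie in $\g$. This is the general result of section 2, which does not involve Hecke algebras. Recovering an associative algebra from root spaces is the basic idea of the theory of root-graded Lie algebras \cite{BM}. Baranov and Zalesskii \cite{BZ} proved results of this kind for finite-dimensional perfect Lie algebras whose composition factors, in a given representation, are natural or trivial modules. Here the algebra is infinite-dimensional and only one block is under control.

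The three theorems are proved in section 3. The results on $H/I$ used there are established afterwards, in section 4 for trees and in section 6 for cycles. Section 5 contains two lemmas on loop algebras which are needed in section 6.

\section{A general generation result}

In this section $H$ is any unital $\C$-algebra with a linear anti-involution $*$, and $K$ is the space of its skew elements. We write $y^-=y-y^*$. For $z\in K$ we have $[z,y^-]=[z,y]^-$.

Assume given matrix units $(m_{ij})_{1\leq i,j\leq5}$ in $H$, with span $M$, such that $\eps=\sum m_{ii}$ satisfies $\eps\eps^*=\eps^*\eps=0$. We let
$$\sss=\{y^-\mid y\in M,\ \tr y=0\}\simeq\sll_5,\qquad I=H\eps H+H\eps^*H.$$

\begin{prop}\label{general}
Let $\g\subset K+\C1$ be a Lie subalgebra which contains $\sss$ and generates the algebra $H$. Assume that $\g$ is generated, as an ideal of itself, by an element $x$ with $\eps x\in M$ and $\eps^*x\in M^*$. Then the ideal $\jj$ of $\g$ generated by $\sss$ satisfies
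$$\jj=K\cap[H,I]=[K,K\cap I].$$
\end{prop}

Note that $\jj\subset K$. We need two lemmas.

\begin{lemma}\label{assoc}
The non-unital subalgebra $H_1$ generated by $\jj$ is equal to $I$.
\end{lemma}
\begin{proof}
The natural module of $\sll_5$ is not self-dual, so $\sss$ generates the algebra $M\oplus M^*$. Hence $M,M^*\subset H_1$. The algebra $H_1$ is stable under $*$ and under $\ad\g$. Its ideal $J=H_1\eps H_1+H_1\eps^*H_1$ satisfies $J^2=J$, hence is stable under every derivation of $H_1$. As $J$ contains $\sss$, it contains $\jj$, and $J=H_1$.

Let $\g_1=\{z\in\g\mid H_1z\subset H_1\}$. The identity $h[y,z]=[y,hz]-[y,h]z$ shows that $\g_1$ is an ideal of $\g$. For $h,h'\in H_1$ we have
$$h\eps h'x=h(\eps x)h'+h\eps[h',x]\in H_1,$$
and likewise with $\eps^*$. Thus $x\in\g_1$ and $\g_1=\g$. So $H_1$ is a right ideal of $H$, and it is two-sided because it is $*$-stable. Since $H_1=J$, we get $H_1=I$.
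\end{proof}

For $1\leq i\leq 5$ we let $\eps_i=m_{ii}$ and $\eps_{-i}=m_{ii}^*$, and we let $\eps_0=1-\eps-\eps^*$. For $a,b\in[-5,5]$ let $H_{ab}=\eps_aH\eps_b$, so that $H_{ab}^*=H_{-b,-a}$.

\begin{lemma}\label{roots}
If $a\neq b$ then $H_{ab}^-\subset\jj$.
\end{lemma}
\begin{proof}
The Cartan subalgebra $\{\sum t_i\eps_i^-\mid\sum t_i=0\}$ of $\sss$ acts on $H_{ab}$ with weight $t_a-t_b$, where $t_{-i}=-t_i$ and $t_0=0$. The difference of two such forms involves at most four of the five variables, so it vanishes on $\sum t_i=0$ only if it is zero. The non-zero weight spaces of $K$ are therefore the $H_{ab}^-$ with $a\neq b$.

The non-zero weight spaces of $\g$ lie in $\jj$. The Lie algebra that they generate is an ideal of $\g$ containing $\sss$, so it equals $\jj$. By lemma \ref{assoc} they generate the algebra $I$.

Let $i\neq j$ be positive and different from $|b|$. For $y\in H_{ib}$ we have
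\begin{equation}\label{move}
[m_{ji}^-,y^-]=(m_{ji}y)^-.
\end{equation}
It follows that the space
$$P_b=\{y\in H_{1b}\mid (m_{i1}y)^-\in\g\}$$
does not depend on the choice of a positive $i\neq|b|$. Let $P=\bigoplus_bP_b$. It contains $\eps_1$.

We claim that $Pz\subset P$ for every $z\in\g\cap H_{kl}^-$ with $k\neq l$. Let $y\in P_b$. Then $yz\in H_{1b'}$ for some $b'\in\{l,-k\}$. Choose a positive $i\notin\{|b|,|k|,|l|\}$. We have $zm_{i1}=0$, hence
$$(m_{i1}yz)^-=[(m_{i1}y)^-,z]\in\g,$$
and $yz\in P_{b'}$. This proves the claim, and so $P\supset\eps_1I=\eps_1H$.

We thus have $H_{ib}^-\subset\g$ for $i>0$ and $b\neq\pm i$. Formula \eqref{move} also holds for $b=-j$, and it then gives $H_{j,-j}^-\subset\g$. The case $a<0$ follows by using the matrix units $m_{ji}^*$, and the case $a=0$ from $H_{0b}^-=H_{-b,0}^-$. All these spaces have non-zero weight, hence lie in $\jj$.
\end{proof}

\begin{proof}[Proof of proposition \ref{general}]
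We have $\jj\subset K\cap I$ and $\jj=[\sss,\sss]+[\g,\jj]$, hence
$$\jj\subset[K,K\cap I]\subset K\cap[H,I].$$
It remains to prove that $[y,z]^-\in\jj$ for $y\in H_{ab}$ and $z\in I\cap H_{kl}$. If $(k,l)\neq(b,a)$ this follows from lemma \ref{roots}, so we assume $z\in I\cap H_{ba}$.

If $a\neq\pm b$, then $yz^*=z^*y=0$ and $[y,z]^-=[y^-,z^-]\in\jj$. In general, choose a positive $i\notin\{|a|,|b|\}$. Since $I=H\eps_iH+H\eps_{-i}H$, we may assume $z=z_1z_2$ with $z_1\in H_{bn}$, $z_2\in H_{na}$ and $n=\pm i$. Then
$$[y,z_1z_2]=[yz_1,z_2]+[z_2y,z_1],$$
and both terms belong to the case already treated.
\end{proof}

\section{Hecke algebras and braid groups}

We return to the notation of the introduction. The operator $\ad p_s$ is semisimple with eigenvalues in $\{0,1,-1\}$, and $\Ad\sigma_s$ acts on the corresponding eigenspaces by $1,-q,-q^{-1}$. Hence $\Ad\sigma_s^{\pm1}-1$ is a polynomial in $\ad p_s$ without constant term, and the ideals of $\g$ are stable under $B$. The $p_s$ are all conjugate under $B$. We deduce the following, in $\g$ and in its quotients.
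\begin{itemize}
\item[(a)] We have $\g=\C p_s+\g'$.
\item[(b)] An ideal containing one $p_s$ is the whole Lie algebra.
\item[(c)] An ideal commuting with one $p_s$ is central.
\end{itemize}

By our assumption on $q$, the Hecke algebras of types $A_1,\dots,A_4$ and $D_4$ are semisimple. Their simple modules, and the restrictions of these to parabolic subalgebras, are therefore described as for the Coxeter group (see \cite{GP}). The exterior powers of the reflection representation correspond to those of the Burau representation. As $E_{ss}$ is an idempotent of rank one, $p_s$ acts on the latter by the derivation extending $E_{ss}$. In type $A$ these modules are the hooks.

\begin{proof}[Proof of theorem \ref{th1}]
Let $\Delta$ be a subgraph of type $A_4$, $H_\Delta$ the corresponding subalgebra, and $\g_\Delta$ the Lie algebra generated by the $p_s$, $s\in\Delta$. It is reductive, as it has a faithful semisimple module.

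On the 5-dimensional module $[3,2]$, the eigenvalues of $p_s$ have multiplicities 2 and 3. The image of $\g'_\Delta$ is an irreducible semisimple subalgebra of $\sll_5$, so it is either $\sll_5$ or contained in some $\mathfrak{so}_5$. It contains the traceless part of $p_s$, whose spectrum is not stable under change of sign. So it is $\sll_5$.

Let $\sss\simeq\sll_5$ be the corresponding ideal of $\g'_\Delta$. It acts trivially on the hooks, because $\g_\Delta$ acts on them through $\gl_4$. Thus $\sss$ lies in the sum of the blocks $[3,2]$ and $[2,2,1]$. These are exchanged by $*$, as one sees from the ranks of $p_s$ and $1-p_s$. Since $\sss\subset K$, it has the form considered in section 2, with $M$ the block $[3,2]$. By (b), proposition \ref{general} applies with $x=p_s$, $s\in\Delta$. This proves the theorem for the $*$-stable ideal generated by the two blocks of $H_\Delta$, and we conclude by summing over $\Delta$.
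\end{proof}

Let $\bar\g$ be the image of $\g$ in $\bar H=H/I$. If $s,t$ are the first and third vertices of a subgraph of type $A_4$, then $p_sp_t$ is non-zero on $[3,2]$ and $[2,2,1]$, because both contain $[2,2]$ on restriction. As $\pi(p_sp_t)=0$, we have $\pi(I)=0$, and $\pi$ is defined on $\bar\g$.

\begin{proof}[Proof of theorem \ref{th2}]
By propositions \ref{tree} and \ref{cycle}, $\pi$ maps $\bar\g$ onto $\bb$ with central kernel. Let $y\in\g$ with $\pi(y)=0$. Then $[p_s,y]\in I$ for all $s$. Since $(\ad p_s)^3=\ad p_s$, we get $[p_s,y]\in K\cap[H,I]=\uu$. This is the first assertion.

If $\Gamma$ is a tree, $\bar\g$ is finite-dimensional by proposition \ref{tree}. The span of the idempotents lying in $\bar\g$ is stable under the automorphisms $\exp(t\ad p_s)$, so it is an ideal, equal to $\bar\g$ by (b). Thus $\bar\g$ has a basis made of idempotents. By the Poincar\'e--Birkhoff--Witt theorem, $\bar H$ is spanned by the ordered square-free monomials in this basis. Hence $H=F+I$ for a finite-dimensional subspace $F$. Then $[H,H]=[F,F]+[H,I]$, and theorem \ref{th1} gives the last assertion.
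\end{proof}

\begin{proof}[Proof of theorem \ref{th3}]
The assumption implies that $-q$ has order at least 7, possibly infinite. Let $s,t$ be adjacent, and $B_{st}=\langle\sigma_s,\sigma_t\rangle$. The algebra generated by $p_s,p_t$ is $\C\times\C\times M_2(\C)$.

The image of $B_{st}$ in $\mathrm{PGL}_2(\C)$ is irreducible. It is primitive, since an element exchanging two lines has opposite eigenvalues. It has an element of order at least 7, so it is not tetrahedral, octahedral or icosahedral. It is therefore Zariski dense, and the closure of $B'_{st}$ in the above algebra is $1\times1\times\SL_2(\C)$. The Lie algebra of this group lies in $\g'$ and contains $p_s-p_t$.

The group $B'$ is normally generated by the $B'_{st}$. So $G$ is generated by the images of the $B$-conjugates of these groups $\SL_2(\C)$. It is connected and perfect, and its Lie algebra is the image of the subalgebra $\mathfrak{l}\subset\g'$ generated by their Lie algebras. Since $1,-q,-q^{-1}$ are distinct, $\ad p_s$ is a polynomial in $\Ad\sigma_s$, and $\mathfrak{l}$ is an ideal of $\g$. It contains all the $p_s-p_t$, hence $\mathfrak{l}=\g'$.

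We have $g^*=g^{-1}$ for $g\in B'$, which gives the upper bound on $G$. The Lie algebras of $U(A)$ and $U(I_A)$ are the images of $K$ and $K\cap I$. That of the connected group $N$ is thus the image of $[K,K\cap I]=\uu$. The remaining assertions follow from theorems \ref{th1} and \ref{th2}, because $\pi(\g')$ is the kernel of the trace by (a).
\end{proof}

Let $J$ be any ideal of finite codimension in $H$, and $A=H/(J\cap J^*)$. Then $x\mapsto(x,x^*)$ embeds $A$ into $H/J\times(H/J)^{\mathrm{op}}$, and sends $g\in U(A)$ to $(g,g^{-1})$. So $G$ is mapped isomorphically onto the closure of $B'$ in $(H/J)^\times$. Theorem \ref{th3} thus applies to every finite-dimensional representation of $H$.

Let now $\Gamma$ be the cycle with $r\geq5$ vertices. The Artin group of type $B_r$ is a semidirect product $B\rtimes\langle\tau\rangle$ (see \cite{KP}). By \cite{BMR}, the braid group of $G(de,e,r)$ is $B\rtimes\langle\tau^e\rangle$ if $d>1$, and is the quotient of this group by the relation $\tau^e=1$ if $d=1$. Since $\tau$ acts trivially on $B/B'\simeq\Z$, its commutator subgroup is in both cases the image of $B'$. Its Hecke algebra is finite-dimensional and receives a morphism from $H$, whatever the relation of degree $d$ imposed on $\tau^e$. This gives the application announced in the introduction.

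For $d=1$ this morphism is onto, and its kernel is $*$-stable because it comes from homogeneous relations in the $\sigma_s$. For the blocks which avoid $H/I$, the result takes the following form.

\begin{cor}
Let $q$ be as in theorem \ref{th3}, and $r\geq5$. Let $C$ be a block of the Hecke algebra of $G(e,e,r)$, none of whose simple modules is killed by $I$. Then the Zariski closure of $B'$ in $C^\times$ is the derived group of $C^\times$ if $C^*\neq C$, and the derived group of $U(C)^\circ$ if $C^*=C$.
\end{cor}
\begin{proof}
Let $A=C+C^*$. The ideal $I_A$ kills no simple $A$-module, so $I_A=A$ and the two bounds of theorem \ref{th3} coincide. If $C^*\neq C$, the projection $U(A)\to C^\times$ is an isomorphism.
\end{proof}

\section{A basic lemma on trees}

From now on $\Gamma$ is admissible, and we compute in $\bar H$. If a subgraph $\Delta$ is a tree, we let $\mm_\Delta$ be the algebra attached to it in the introduction. It has basis $(E_{ij})_{i,j\in\Delta}$, and
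$$[E_{ss},E_{ij}]=\gamma_{si}E_{sj}-\gamma_{js}E_{is}.$$
The $E_{ss}$ generate $\mm_\Delta$ as a Lie algebra. For an edge, this holds because $c^2\neq0,1$, so that $\mm_\Delta\simeq\gl_2$ and the two idempotents act irreducibly. In general, $E_{ij}=c^{-1}[E_{ii},E_{i'j}]$ when $d(i,j)\geq2$, where $i'$ is the neighbour of $i$ on the path to $j$. So there is at most one Lie morphism
$$\psi_\Delta:\mm_\Delta\to\bar\g,\qquad E_{ss}\mapsto p_s,$$
and these morphisms are compatible with inclusions of trees.

\begin{lemma}\label{small}
The morphism $\psi_\Delta$ exists if $\Delta$ has at most 4 vertices.
\end{lemma}
\begin{proof}
By admissibility we may assume that $\Delta$ has type $A_4$ or $D_4$. It is enough to show that $H_\Delta\to\bar H$ kills all the blocks other than those of the exterior powers of the Burau representation. Indeed, $\psi_\Delta$ is then given by the action of $\mm_\Delta$ on the exterior algebra by derivations.

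In type $A_4$ this is the definition of $I$. Since hooks restrict to sums of hooks, it follows that the block $[2,2]$ of every subgraph of type $A_3$ lies in $I$.

In type $D_4$ there are eight other simple modules, and we check in the Coxeter group that each contains $[2,2]$ on restriction to some $A_3$. The one of dimension 2 restricts to $[2,2]$. The one of dimension 8 is its tensor product with the reflection representation, which has a non-zero $A_3$-invariant vector. The six of dimension 3 come from the three surjections onto $\mathfrak S_4$ which identify two leaves. The subgroup of type $A_3$ containing these two leaves is mapped onto $\mathfrak S_3$, and the restriction to it contains $[2,2]$.
\end{proof}

\begin{prop}\label{tree}
The morphism $\psi_\Delta$ exists for every tree $\Delta\subset\Gamma$. In particular, if $\Gamma$ is a tree, $\pi:\bar\g\to\mm=\bb$ is an isomorphism.
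\end{prop}
\begin{proof}
For $d(i,j)\leq1$ let $x_{ij}$ be the image of $E_{ij}$ given by lemma \ref{small}. For $d(i,j)\geq2$ let $x_{ij}=c^{-1}[p_i,x_{i'j}]$. Then $x_{ij}$ is a Lie polynomial in the $p_t$, for $t$ on the path from $i$ to $j$. We prove by induction on $\delta=d(i,j)$ that, for all $s\in\Delta$,
\begin{equation}\label{rel}
[p_s,x_{ij}]=\gamma_{si}x_{sj}-\gamma_{js}x_{is}.
\end{equation}
The linear map $E_{ij}\mapsto x_{ij}$ then intertwines $\ad E_{ss}$ and $\ad p_s$. As the $E_{ss}$ generate $\mm_\Delta$, it is a Lie morphism.

Assume $\delta\leq2$. If $s$ lies on the path or is adjacent to it, all the terms of \eqref{rel} come from a tree with at most 4 vertices, and lemma \ref{small} applies. Otherwise both sides are zero.

Assume $\delta\geq3$, and write the path as $i,i',i'',\dots,j',j$, where $i''=j'$ if $\delta=3$. By the induction hypothesis $x_{ij}=-c^{-1}[p_j,x_{ij'}]$. We distinguish three cases.

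First, if $s$ is a neighbour of $i$ other than $i'$, then \eqref{rel} is the definition of $x_{sj}$.

Second, assume that $s$ is $i'$, or a neighbour of $i'$ other than $i''$. Then $\gamma_{js}=0$ and $p_s$ commutes with $p_j$, so
$$[p_s,x_{ij}]=-c^{-1}[p_j,\gamma_{si}x_{sj'}-\gamma_{j's}x_{is}].$$
If $\gamma_{j's}\neq0$ then $s=i'$, and $x_{ii'}$ commutes with $p_j$. Since $d(s,j')<\delta$ we have $[p_j,x_{sj'}]=-cx_{sj}$, and \eqref{rel} follows.

In the remaining case $\gamma_{si}=0$ and $p_s$ commutes with $p_i$, so
$$[p_s,x_{ij}]=c^{-1}[p_i,\gamma_{si'}x_{sj}-\gamma_{js}x_{i's}].$$
If $\gamma_{si'}\neq0$ then $s=i''$, and $x_{i''j}$ commutes with $p_i$. If $\gamma_{js}\neq0$, the path from $i$ to $s$ goes through $i'$, and $[p_i,x_{i's}]=cx_{is}$ by definition. Again \eqref{rel} follows.

If $\Delta=\Gamma$, then $\psi_\Gamma$ and $\pi$ are inverse to each other on generators.
\end{proof}

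\section{Preliminaries on loop algebras}

Here $\La=\C[u,u^{-1}]$. We let $(v_a)$ be the basis of $V=\La^n$, $(v'_a)$ the dual basis of the dual $\La$-module $V'$, and $E_{ab}$ the elementary matrices. For $n\geq3$, the complex Lie algebra $\sll_n(\La)$ is generated by the $fE_{ab}$ with $f\in\La$ and $a\neq b$.

\begin{lemma}\label{tensor}
Let $n\geq3$, $a\neq b$ and $f,g\in\La^\times$.
\begin{enumerate}
\item The vector $fv_a\otimes gv_b$ generates the $\sll_n(\La)$-module $V\otimes_\C V$.
\item The submodule of $V\otimes_\C V'$ generated by $fv_a\otimes gv'_b$ contains $\La v_k\otimes\La v'_l$ for all $k\neq l$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\notin\{a,b\}$, the element $hE_{ka}$ replaces the first factor by $hfv_k$ and does not change the second one. The second factor can be moved in the same way. Such moves reach every pair of distinct indices, with arbitrary coefficients. Finally $E_{ab}(f_1v_a\otimes g_1v_b)=f_1v_a\otimes g_1v_a$ for all $f_1,g_1\in\La$.
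\end{proof}

The next lemma is a form of the known description of the global Weyl module attached to the first fundamental weight (see \cite{CP} for these modules). We give a direct proof.

\begin{lemma}\label{weyl}
Let $w$ be a vector in an $\sll_4(\La)$-module, killed by all the $fE_{ab}$ with $a\neq b$ and $b\neq1$. Assume $E_{21}E_{31}w=0$ and $E_{12}E_{21}w=w$. Then there is a module morphism, defined on $V=\La^4$, which sends $v_1$ to $w$.
\end{lemma}
\begin{proof}
In this proof $a,b,k\in\{2,3,4\}$. Let $w_a(f)=(fE_{a1})w$. The copy of $\sll_3(\La)$ with indices $2,3,4$ kills $w$, so it acts on the $w_a(f)$ as on the $fv_a$. The map $gv_a\otimes fv_b\mapsto(gE_{a1})w_b(f)$ is $\sll_3(\La)$-equivariant, hence zero by lemma \ref{tensor}.

For $a\neq b$ we have $(gE_{1a})w_b(f)=-(fgE_{ba})w=0$. From $ghE_{1a}=[gE_{1b},hE_{ba}]$ we then get
$$(ghE_{1a})w_a(f)=(gE_{1b})w_b(hf).$$
So $(gE_{1a})w_a(f)$ depends only on $fg$. We call it $w_1(fg)$, and note that $w_1(1)=w$. Writing $w_1(f)=E_{1k}w_k(f)$ with $a,b,k$ distinct, we find
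$$(gE_{ab})w_1(f)=(gE_{1a})w_1(f)=0,\qquad (gE_{a1})w_1(f)=(gE_{ak})w_k(f)=w_a(gf).$$
Hence the map $fv_i\mapsto w_i(f)$, $1\leq i\leq4$, commutes with a set of generators of $\sll_4(\La)$.
\end{proof}

Twisting by $x\mapsto-{}^tx$ gives the analogous statement for $V'$.

\section{Cycles}

We assume here that $\Gamma$ is a cycle with $r\geq8$ vertices.

\begin{prop}\label{cycle}
The morphism $\pi:\bar\g\to\mm$ has image $\bb$, and its kernel is central.
\end{prop}

\subsection{Lifting the root spaces}

Choose four pairwise non-adjacent vertices, and call them $1,2,3,4$ in cyclic order. They cut $\Gamma$ into four closed \emph{arcs}, each having an interior vertex. The letters $a,b$ denote these four vertices, and $j,k$ the other ones. Let $V=\bigoplus\La v_a$ and $V'=\bigoplus\La v'_a$. These modules are dual to each other, so $V\otimes_\La V'=\gl_4(\La)\subset\mm$. The vectors
$$\bar v_j=v_j-\sum_a\gamma_{aj}v_a,\qquad \bar v'_j=v'_j-\sum_a\gamma_{ja}v'_a$$
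are orthogonal to $V'$ and $V$ respectively. They form bases of complements $R_1$ of $V$ in $R$ and $R'_1$ of $V'$ in $R'$.

A union $\Delta$ of at most three consecutive arcs is a subgraph of type $A$. Rescaling the pairs $(v_s,v'_s)$ by opposite powers of $u$ fixes the $E_{ss}$, and moves the edge carrying $u$ wherever we wish. Thus the $E_{ss}$, $s\in\Delta$, generate a copy of $\mm_\Delta$ inside $\mm$, on which $\psi_\Delta$ is defined by proposition \ref{tree}. We say that a relation in $\bar\g$ is \emph{local} if it is the image under some $\psi_\Delta$ of a relation in $\mm_\Delta$. Note that any two arcs lie in a common $\Delta$.

For an arc $\Delta$ with ends $a,b$, the algebra $\mm_\Delta$ contains $E_{ab}$ and $E_{ba}$, up to opposite powers of $u$. The four pairs obtained in this way are the Chevalley generators of $\sll_4(\La)$. By the Gabber--Kac theorem \cite[Theorem 9.11]{KAC}, $\sll_4(\La)$ is presented on these generators by the Chevalley--Serre relations of type $A_3^{(1)}$ and the vanishing of the sum of the four coroots. Each Chevalley--Serre relation involves at most two arcs, so it holds in $\bar\g$ as a local relation. The four coroots become $p_1-p_2,\dots,p_4-p_1$, whose sum is zero. We thus get a morphism
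$$\varphi:\sll_4(\La)\to\bar\g$$
which agrees with each $\psi_\Delta$ on $\mm_\Delta\cap\sll_4(\La)$, and $\pi\varphi$ is the inclusion. We regard $\bar\g$ as an $\sll_4(\La)$-module through $\varphi$.

\begin{lemma}\label{lifts}
For each $j$ there are module morphisms $\theta_j:V\to\bar\g$ and $\theta'_j:V'\to\bar\g$ such that $\pi\theta_j(v)=v\otimes\bar v'_j$ and $\pi\theta'_j(v')=\bar v_j\otimes v'$. If one of these elements lies in some $\mm_\Delta$, then $\theta_j(v)$, respectively $\theta'_j(v')$, is its image under $\psi_\Delta$. Moreover, for all $j,k$,
$$[\theta_j(V),\theta_k(V)]=[\theta'_j(V'),\theta'_k(V')]=0,\qquad
[\theta_j(\La v_a),\theta'_k(\La v'_b)]\subset\varphi(\sll_4(\La))\ \text{ if }a\neq b.$$
\end{lemma}
\begin{proof}
After renumbering and rescaling, $j$ lies in the arc from 1 to 2, and the edge carrying $u$ lies in the arc from 4 to 1. Let $w$ be the image of $v_1\otimes\bar v'_j$ under the morphism $\psi$ of the arc containing $j$.

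The local relations of the path $1,2,3,4$ show that $w$ is killed by $E_{12},E_{23},E_{32},E_{34},E_{43}$, that $E_{21}E_{31}w=0$ and that $E_{12}E_{21}w=w$. Those of the path $4,1,2$ show that it is killed by $u^{\pm1}E_{42}$ and $u^{\mp1}E_{24}$, for one choice of sign. So $w$ is killed by the Chevalley generators of the copy of $\sll_3(\La)$ with indices $2,3,4$. Taking brackets with $E_{12}$, we see that it is killed by all the $fE_{ab}$ with $a\neq b$, $b\neq1$. Lemma \ref{weyl} now provides $\theta_j$. The formula for $\pi\theta_j$ and the agreement with the $\psi_\Delta$ hold on $v_1$, hence everywhere by equivariance. The construction of $\theta'_j$ is dual.

Take a union $\Delta$ of three arcs containing $j$ and $k$, and let $a\neq b$. In $\mm$ we have
$$[v_a\otimes\bar v'_j,\,v_b\otimes\bar v'_k]=[\bar v_j\otimes v'_a,\,\bar v_k\otimes v'_b]=0,\qquad
[v_a\otimes\bar v'_j,\,\bar v_k\otimes v'_b]=\langle\bar v'_j,\bar v_k\rangle E_{ab}.$$
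After multiplying each element by a suitable power of $u$, these give local relations. The bracket of $\bar\g$ is $\sll_4(\La)$-equivariant, so the last assertions follow from lemma \ref{tensor}.
\end{proof}

\subsection{The kernel has weight zero}

\begin{proof}[Proof of proposition \ref{cycle}]
The operators $\ad p_1,\dots,\ad p_4$ commute and grade $\bar\g$ by $\Z^4$, whose basis we denote by $(t_a)$. The spaces
$$\varphi(\La E_{ab})\ \ (a\neq b),\qquad\sum_j\theta_j(\La v_a),\qquad\sum_j\theta'_j(\La v'_a)$$
have weights $t_a-t_b$, $t_a$ and $-t_a$. Let $\nn$ be their sum. By lemma \ref{lifts}, $\pi$ maps $\nn$ bijectively onto the sum of the non-zero weight spaces of $\mm$. By the same lemma, the bracket of two weight vectors of $\nn$ lies in $\nn$, unless their weights are opposite.

Let $y,y',z\in\nn$ have weights $\alpha,-\alpha,\beta$. We claim that $[[y,y'],z]\in\nn$. If $\beta\neq\pm\alpha$, this follows from
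$$[[y,y'],z]=[y,[y',z]]-[y',[y,z]],$$
where no bracket on the right involves opposite weights. If $\beta=\pm\alpha$, we use
$$fE_{ab}=[E_{an},fE_{nb}],\qquad \theta_j(fv_a)=[\varphi(E_{ab}),\theta_j(fv_b)],$$
with $n\notin\{a,b\}$, and the dual formula for $\theta'_j$. They express $z$ as a sum of brackets of vectors of $\nn$ whose weights differ from $\pm\alpha$. As $\ad[y,y']$ is a derivation preserving weights, the claim follows from the first case.

Consequently $\C p_1+\nn+[\nn,\nn]$ is a Lie subalgebra of $\bar\g$. For an arc $\Delta$ with ends $a,b$, the Lie algebra $\mm_\Delta$ is spanned by $E_{aa}$, by its vectors of non-zero weight and by their brackets. So this subalgebra contains $p_1,\dots,p_4$ and the images of the four arcs, and it equals $\bar\g$.

It follows that $\nn$ is the sum of all the non-zero weight spaces of $\bar\g$. The kernel of $\pi$ is a graded ideal meeting $\nn$ trivially. It thus commutes with $p_1$, and it is central by (c).

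Finally, the zero weight space of $\mm$ is $\bigoplus_a\La E_{aa}\oplus(R_1\otimes_\La R'_1)$. The brackets of vectors of opposite weights include the elements $f(E_{aa}-E_{bb})$ and $v\otimes v'-\langle v',v\rangle E_{11}$, for $v\in R_1$ and $v'\in R'_1$. These span the traceless part of this space. Hence $\pi(\bar\g)=\C E_{11}+\ker(\tr)=\bb$.
\end{proof}

\end{document}
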